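\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[The series of $k$-th Milnor and Tjurina numbers]{A short proof of the Hu--Yau--Zuo formula for the $k$-th Milnor and Tjurina numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singularity, Tjurina Number, Koszul Relations}
\subjclass[2020]{Primary 14B05 Secondary 32S05}

\begin{abstract}
Let $f$ be a weighted homogeneous polynomial with an isolated critical point, and let $J(f)$ be its Jacobian ideal. The $k$-th Milnor and Tjurina numbers of $f$ are the colengths of $\mm^kJ(f)$ and $(f,\mm^kJ(f))$. Hu, Yau and Zuo expressed their generating series through the gap numbers of $f$, by studying the homology of a modified Koszul complex. We obtain the same formulas by adding up the dimensions of the successive quotients in one chain of modules. The only outside results used are the description of the relations of a regular sequence and the Artin--Rees lemma. The formula for the Milnor numbers is proved for every isolated hypersurface singularity.
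\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\OO=\mathbb{C}[[x_1,\ldots,x_n]]$, with maximal ideal $\mm$. For $f\in\mm^2$, write $f_i=\partial f/\partial x_i$ and $J(f)=(f_1,\ldots,f_n)$. Throughout the paper the hypersurface $V(f)$ has an isolated singularity at the origin, so that $J(f)$ has finite colength. All dimensions are taken over $\mathbb{C}$.

The Milnor number and the Tjurina number are the dimensions of $\OO/J(f)$ and of the moduli algebra $\OO/(f,J(f))$. Mather and Yau \cite{MY} showed that the second algebra determines the singularity. In extending this result to positive characteristic, Greuel and Pham \cite{GP} replaced $J(f)$ by $\mm^kJ(f)$. The resulting invariants
\[
\mu_k=\dim\OO/\mm^kJ(f),\qquad \tau_k=\dim\OO/(f,\mm^kJ(f))
\]
are known as the $k$-th Milnor and Tjurina numbers \cite{HLYZ}.

A polynomial is weighted homogeneous if its monomials have a common weight $W$ for some positive rational weights $w_1,\ldots,w_n$ of the variables. In this case Milnor and Orlik \cite{MO} found that $\mu_0=\tau_0=\prod_i(W/w_i-1)$. The values for $k>0$ were studied in two variables by Hussain, Liu, Yau and Zuo \cite{HLYZ}. Hu, Yau and Zuo \cite{HYZ} then determined, for every $n$, the Hilbert--Poincar\'e series
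\[
\mathbb{M}_f(t)=\sum_{k\geqslant0}\mu_kt^k,\qquad
\mathbb{A}_f(t)=\sum_{k\geqslant0}\tau_kt^k .
\]
Our purpose is to give a short proof of this central result of their paper, \cite[Main Theorem C]{HYZ}. It is stated there for weighted homogeneous $f$. We need that hypothesis only for the second formula.

\begin{mainthm}
Let $V(f)$ be an isolated hypersurface singularity. Put $m_i=\mult(f_i)$ and $m_{i,j}=\min\{m_i,m_j\}$. Then $f$ has finitely many gap numbers $L_1,\ldots,L_r$, and
\begin{multline}\label{eq:M}
\mathbb{M}_f(t)=\frac{t}{(1-t)^{n+1}}\Bigl(n-\sum_{i<j}t^{m_{i,j}}\Bigr)\\
+\frac{\mu_0+t\,\mathbb{Z}_\infty(t)}{1-t}
+\sum_{i=1}^r\frac{t-t^{L_i+1}}{1-t}\,\mathbb{H}_{L_i}(t).
\end{multline}
If $f$ is a weighted homogeneous polynomial, then also
\begin{multline}\label{eq:A}
\mathbb{A}_f(t)=\frac{t}{(1-t)^{n+1}}\Bigl(n-t-\sum_{i<j}t^{m_{i,j}}\Bigr)\\
+\frac{\mu_0+t\,\mathbb{Z}_\infty(t)}{1-t}
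+\sum_{i=1}^r\frac{t-t^{L_i+1}}{1-t}\,\mathbb{H}_{L_i}(t).
\end{multline}
\end{mainthm}

The gap numbers and the series $\mathbb{Z}_\infty(t)$, $\mathbb{H}_l(t)$ are given in Definition \ref{def:Z}. Lemmas \ref{lem:sameZ} and \ref{lem:sameK} check that they are exactly those of \cite{HYZ}. These two lemmas serve only that purpose.

The original proof passes to the graded module $\operatorname{gr}J(f)$, identifies its module of relations $K(f)$, and filters $K(f)$ by level. A one-parameter deformation of the Koszul complex gives a second filtration, on a module of cycles. The formula is deduced after maps between the quotients of the two filtrations have been constructed and shown to be isomorphisms.

Our proof fixes $k$ and measures $J(f)/\mm^kJ(f)$ directly. We start from $(\OO/\mm^k)^n$ and impose the Koszul relations one degree at a time, beginning with the highest degree. At each step, the relations that are already satisfied form one of the spaces occurring in the statement of the theorem. Adding up the dimensions lost at each step gives $\mu_k$. The graded module, the level filtration, the modified complexes and the comparison isomorphisms are not needed, and no result of \cite{HYZ} is used.

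Other proofs are known in special cases. Ribeiro and Fern\'andez-P\'erez \cite[Corollary 4.1]{RF} computed all $\mu_k$ for plane curves by a count of lengths. Liu, Yau and Zhang \cite{LYZ} treated germs with smooth projective tangent cone by means of $\operatorname{gr}J(f)$. No gap numbers occur in either case. We know of no earlier proof of the general formula besides \cite{HYZ}.

The linear algebra involved is familiar in other settings. The spaces of Definition \ref{def:Z} are the approximate cycles in the spectral sequence of a filtered complex \cite[Appendix 3]{E}. Sammartano \cite{S} uses such a spectral sequence to get cancellations in Hilbert series of the same kind as the last sum in \eqref{eq:M}. Reading this information from ranks of truncated maps is standard in persistent homology \cite{BP,CEM}. In particular, the alternating sum of four ranks in Lemma \ref{lem:sameK} is borrowed from \cite{CEM}.

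Section \ref{sec:connection} reduces \eqref{eq:A} to \eqref{eq:M}. Section \ref{sec:rep} contains the definitions, and Section \ref{sec:main} proves the Main Theorem. Section \ref{sec:app} illustrates the method for small $k$ and small $n$. The deformation functor and the three-variable tables of \cite{HYZ} are not revisited here.

\section{The Connection between $\mathbb{M}_f(t)$ and $\mathbb{A}_f(t)$}\label{sec:connection}

We write $m_0=\mult(f)$. Counting monomials gives
\begin{equation}\label{eq:monomials}
\dim\OO/\mm^k=\binom{n+k-1}{n},\qquad
\sum_{k\geqslant0}\dim(\OO/\mm^k)\,t^k=\frac{t}{(1-t)^{n+1}} .
\end{equation}
The next lemma is known \cite{HLYZ,HYZ}. The comparison of multiplicities in its proof also appears in \cite[Proposition 4.3]{LYZ}.

\begin{lem}\label{lem:MA}
If $f$ is weighted homogeneous, then $\mu_0=\tau_0$, and $\mu_k-\tau_k=\dim\OO/\mm^{k-1}$ for $k\geqslant1$. Hence
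\[
\mathbb{M}_f(t)-\mathbb{A}_f(t)=\frac{t^2}{(1-t)^{n+1}} .
\]
\end{lem}

\begin{proof}
Euler's identity $Wf=\sum_iw_ix_if_i$ shows that $f\in\mm J(f)$, so $\mu_0=\tau_0$. Let $k\geqslant1$. If $g\in\mm^{k-1}$, then $gf\in\mm^kJ(f)$. Conversely, if $gf\in\mm^kJ(f)\subseteq\mm^{k+m_0-1}$, then $g\in\mm^{k-1}$, because multiplicities add. So multiplication by $f$ identifies $\OO/\mm^{k-1}$ with $(f,\mm^kJ(f))/\mm^kJ(f)$. Now use \eqref{eq:monomials}.
\end{proof}

\section{Representation of $J(f)$}\label{sec:rep}

\subsection{The Koszul Relations}
Let $v_1,\ldots,v_n$ be the standard basis of $\OO^n$. Let $F$ be the free $\OO$-module on symbols $v_{i,j}$ with $1\leqslant i<j\leqslant n$, and define
\[
d:F\to\OO^n,\qquad d(v_{i,j})=f_iv_j-f_jv_i .
\]
The $f_i$ are a system of parameters of the regular local ring $\OO$. Hence they form a regular sequence, and all relations among them are generated by the $d(v_{i,j})$ \cite[Theorems 17.4 and 16.5]{Mat}. That is, $v_i\mapsto f_i$ induces an isomorphism
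\begin{equation}\label{eq:presentation}
\OO^n/dF\cong J(f).
\end{equation}

\begin{notation}
As in \cite{HYZ}, give $x^\alpha v_{i,j}$ the degree $|\alpha|+m_{i,j}$. Let $E_p$ be the finite-dimensional space spanned by these monomials of degree $p$. Let $F^p\subseteq F$ consist of the series all of whose terms have degree at least $p$; thus $F^p=F$ for $p\leqslant0$. For $p\geqslant0$ we have
\begin{equation}\label{eq:basic}
F^p=E_p\oplus F^{p+1},\qquad \mm^pF\subseteq F^p,\qquad dF^p\subseteq\mm^p\OO^n .
\end{equation}
\end{notation}

\subsection{Filtration of $E_p$}

\begin{defn}\label{def:Z}
For $l,p\geqslant0$, put
\[
Z_{l,p}=\{u\in E_p \mid du\in dF^{p+1}+\mm^{p+l}\OO^n\}.
\]
By \eqref{eq:basic}, $E_p=Z_{0,p}\supseteq Z_{1,p}\supseteq\cdots$. Put $Z_{\infty,p}=\bigcap_lZ_{l,p}$ and $h_{l,p}=\dim Z_{l,p}/Z_{l+1,p}$, and form the series
\[
\mathbb{Z}_\infty(t)=\sum_{p\geqslant0}\dim(Z_{\infty,p})\,t^p,\qquad
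\mathbb{H}_l(t)=\sum_{p\geqslant0}h_{l,p}\,t^p .
\]
A \emph{gap number} is an integer $l\geqslant1$ with $\mathbb{H}_l(t)\neq0$.
\end{defn}

In words, $u\in Z_{l,p}$ if one can add terms of higher degree to $u$ so that its image under $d$ vanishes to order $p+l$.

In \cite{HYZ} the filtration is written with an auxiliary parameter, which we call $s$. Let $\PP=\mathbb{C}[x_1,\ldots,x_n]$ and $E=\bigoplus_pE_p$. Define a $\PP[s]$-linear map on $E[s]$ by
\[
\Delta(v_{i,j})=s^{-m_{i,j}}\bigl(f_i(sx)v_j-f_j(sx)v_i\bigr).
\]
For $l\geqslant1$, the module $Z^{(2)}_l\subseteq E$ consists of the values at $s=0$ of the solutions $a\in E[s]$ of $\Delta a\equiv0 \bmod s^l$. There, $\mathbb{Z}_\infty(t)$ and $\mathbb{H}_l(t)$ are the Hilbert--Poincar\'e series of $\bigcap_lZ_l^{(2)}$ and $Z_l^{(2)}/Z_{l+1}^{(2)}$.

\begin{lem}\label{lem:sameZ}
For $l\geqslant1$ we have $Z_l^{(2)}=\bigoplus_pZ_{l,p}$.
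\end{lem}

\begin{proof}
Write $d=\sum_{j\geqslant0}d_j$, where $d_j$ sends $E_p$ to vectors of forms of degree $p+j$. Then $\Delta=\sum_js^jd_j$. So $u_0\in Z_l^{(2)}$ if and only if there are $u_1,\ldots,u_{l-1}\in E$ with
\[
\sum_{i+j=q}d_ju_i=0\qquad(0\leqslant q<l).
\]
These equations remain true when each $u_i$ is replaced by its component in $E_{p+i}$. Hence $Z_l^{(2)}$ is graded, and for $u_0\in E_p$ we may take $u_i\in E_{p+i}$. The equations then say that $d(u_0+\cdots+u_{l-1})\in\mm^{p+l}\OO^n$. Since $dF^{p+l}\subseteq\mm^{p+l}\OO^n$, they are solvable exactly when $u_0\in Z_{l,p}$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Counting the Relations}

\begin{prop}\label{prop:count}
For every $k\geqslant0$,
\[
\mu_k=\mu_0+n\binom{n+k-1}{n}-\sum_{\substack{l,p\geqslant0\\ l+p<k}}h_{l,p}.
\]
\end{prop}

\begin{proof}
Put $N_{p,k}=dF^p+\mm^k\OO^n$. By \eqref{eq:basic}, these modules form a chain
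\[
\OO^n\supseteq N_{0,k}\supseteq N_{1,k}\supseteq\cdots\supseteq N_{k,k}=\mm^k\OO^n .
\]
By \eqref{eq:presentation}, the first quotient $\OO^n/N_{0,k}$ is $J(f)/\mm^kJ(f)$, of dimension $\mu_k-\mu_0$. For $0\leqslant p\leqslant k$, the map $E_p\to N_{p,k}/N_{p+1,k}$ induced by $d$ is onto, because $F^p=E_p\oplus F^{p+1}$. Its kernel is $Z_{k-p,p}$ by definition. Therefore
\begin{equation}\label{eq:step}
\dim N_{p,k}/N_{p+1,k}=\dim E_p/Z_{k-p,p}=\sum_{0\leqslant l<k-p}h_{l,p}.
\end{equation}
The dimensions of all the quotients in the chain add up to $\dim\OO^n/\mm^k\OO^n=n\binom{n+k-1}{n}$, which is the assertion.
\end{proof}

\subsection{Proof of the Main Theorem}
Multiply the formula of Proposition \ref{prop:count} by $t^k$ and sum over $k$. Each $h_{l,p}$ occurs once for every $k>l+p$, so by \eqref{eq:monomials}
\begin{equation}\label{eq:short}
\mathbb{M}_f(t)=\frac{\mu_0}{1-t}+\frac{nt}{(1-t)^{n+1}}-\sum_{l\geqslant0}\frac{t^{l+1}}{1-t}\,\mathbb{H}_l(t).
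\end{equation}
Since $E_p$ is finite-dimensional, $\dim E_p=\dim Z_{\infty,p}+\sum_lh_{l,p}$. In terms of series,
\[
0=\mathbb{Z}_\infty(t)+\sum_{l\geqslant0}\mathbb{H}_l(t)-\frac{1}{(1-t)^n}\sum_{i<j}t^{m_{i,j}} .
\]
Add $t/(1-t)$ times this identity to \eqref{eq:short}. The coefficient of $\mathbb{H}_l(t)$ becomes $(t-t^{l+1})/(1-t)$, which vanishes for $l=0$. This is \eqref{eq:M}, with the last sum taken over all gap numbers. Lemma \ref{lem:MA} then gives \eqref{eq:A}.

It remains to bound the gap numbers. The Artin--Rees lemma \cite[Theorem 8.5]{Mat} provides an integer $e\geqslant0$ such that
\[
dF\cap\mm^{q+e}\OO^n\subseteq\mm^q\,dF\qquad\text{for all }q\geqslant0 .
\]
Let $u\in Z_{e+1,p}$, and choose $b\in F^{p+1}$ with $d(u+b)\in\mm^{p+1+e}\OO^n$. Then $d(u+b)\in\mm^{p+1}dF\subseteq dF^{p+1}$. So $du\in dF^{p+1}$, and $u\in Z_{\infty,p}$. Thus no gap number exceeds $e$. \qed

\subsection{The Gap Numbers of $K(f)$}
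Gap numbers have a second description in \cite{HYZ}, which also follows from \eqref{eq:step}. For $l,q\geqslant0$, let $K_{l,q}$ be the space of degree $q$ parts of the elements of $dF^{q-l}\cap\mm^q\OO^n$. Its nonzero elements are the lowest forms, of degree $q$, of vectors $da$ with $a\in F^{q-l}$, and by \eqref{eq:basic} we may truncate $a$ to a polynomial. These are the forms called ``of level at most $l$'' in \cite{HYZ}. Since $x_iK_{l,q}\subseteq K_{l,q+1}$, the $\PP$-module they generate is $K_l=\bigoplus_qK_{l,q}$. The gap numbers of $K(f)=\bigcup_lK_l$ are defined as the integers $l\geqslant1$ with $K_l\neq K_{l-1}$.

\begin{lem}\label{lem:sameK}
For $l\geqslant1$, the Hilbert--Poincar\'e series of $K_l/K_{l-1}$ is $t^l\,\mathbb{H}_l(t)$. In particular, the gap numbers of $K(f)$ are those of Definition \ref{def:Z}.
\end{lem}

\begin{proof}
Put $\rho(p,k)=\dim N_{p,k}/\mm^k\OO^n$, and let $p=q-l$. The space $K_{l,q}$ is the kernel of the surjection $N_{p,q+1}/\mm^{q+1}\OO^n\to N_{p,q}/\mm^q\OO^n$. The same holds for $K_{l-1,q}$ with $p+1$ in place of $p$. Hence
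\[
\dim K_{l,q}/K_{l-1,q}=\rho(p,q+1)-\rho(p,q)-\rho(p+1,q+1)+\rho(p+1,q).
\]
For $p<0$ this is zero, as $F^p=F^{p+1}$. For $p\geqslant0$ it is $h_{l,p}$, by \eqref{eq:step} with $k=q+1$ and $k=q$.
\end{proof}

\section{Applications: Small Orders and Low Dimensions}\label{sec:app}

We state the results for $\mu_k$. For weighted homogeneous $f$, Lemma \ref{lem:MA} gives the corresponding values of $\tau_k$.

\subsection{Orders up to the Multiplicity}
The following is a version of \cite[Main Theorem B]{HYZ}, with a different definition of $c$.

\begin{cor}\label{cor:small}
Let $g$ be the lowest form of $f$, and let $c$ be the dimension of the span of its partial derivatives $g_1,\ldots,g_n$. Then $\mu_k=\mu_0+n\binom{n+k-1}{n}$ for $k<m_0$, and
\[
\mu_{m_0}=\mu_0+n\binom{n+m_0-1}{n}-\frac{c(2n-c-1)}{2}.
\]
\end{cor}

\begin{proof}
After a linear change of coordinates, which preserves each $\mu_k$, the forms $g_1,\ldots,g_c$ are independent and $g_i=0$ for $i>c$. We have $E_p=0$ for $p<m_0-1$. So the sum in Proposition \ref{prop:count} is zero for $k<m_0$ and equals $h_{0,m_0-1}$ for $k=m_0$.

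A basis of $E_{m_0-1}$ is given by the $c(2n-c-1)/2$ symbols $v_{i,j}$ with $i\leqslant c$. If a combination $\sum a_{i,j}v_{i,j}$ of these lies in $Z_{1,m_0-1}$, then $\sum a_{i,j}(g_iv_j-g_jv_i)=0$. The vectors $g_iv_j$ with $i\leqslant c$ and $1\leqslant j\leqslant n$ are independent, and for $i<j$ the coefficient of $g_iv_j$ is $a_{i,j}$. Hence $Z_{1,m_0-1}=0$ and $h_{0,m_0-1}=\dim E_{m_0-1}$.
\end{proof}

\subsection{Two Variables}
If $n=2$, then $d(av_{1,2})$ has multiplicity exactly $\mult(a)+m_{1,2}$, and $m_{1,2}=m_0-1$. So every $Z_{1,p}$ is zero and there are no gap numbers. Formula \eqref{eq:M} becomes
\[
\mathbb{M}_f(t)=\frac{\mu_0}{1-t}+\frac{2t-t^{m_0}}{(1-t)^3},
\]
in agreement with \cite[Corollary 4.1]{RF}.

\subsection{An Example in Three Variables}
Let $f=x^2y+y^4+z^4$, with weights $(3,2,2)$ and $\mu_0=15$. All $m_{i,j}$ equal $2$. The degree-preserving part $d_0$ of $d$ is given by
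\[
d_0v_{1,2}=2xy\,v_2-x^2v_1,\qquad d_0v_{1,3}=2xy\,v_3,\qquad d_0v_{2,3}=x^2v_3 .
\]
Its kernel $Z_1^{(2)}$ is generated by $\theta=2y\,v_{2,3}-x\,v_{1,3}\in E_3$, and
\[
d\theta=4xz^3v_1-8yz^3v_2+8y^4v_3 .
\]
If $a$ is a form with $a\theta\in Z_2^{(2)}$, then $a\,d\theta$ lies in the image of $d_0$, which forces $x\mid a$. Conversely, $d(x\theta-4y^3v_{1,3}+4z^3v_{1,2})=0$. So $Z_l^{(2)}=\PP\,x\theta$ for all $l\geqslant2$, and the only gap number is $1$. We get $\mathbb{Z}_\infty(t)=t^4/(1-t)^3$ and $\mathbb{H}_1(t)=t^3/(1-t)^2$, whence
\[
\mathbb{M}_f(t)=\frac{15}{1-t}+\frac{3t-3t^3+t^4-t^5+t^6}{(1-t)^4}.
\]

In particular $\mu_3=42$, as Corollary \ref{cor:small} predicts with $c=2$. In \cite[Main Theorem B]{HYZ}, $c$ is described as the number of maximal weights. That number is $1$ here and would give $43$, which is why we have changed the definition of $c$. The formulas \eqref{eq:M} and \eqref{eq:A} do not involve $c$.

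\end{document}
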